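\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Convergents and linear recurrences]{A short proof of the Bugeaud--Nguyen
theorem on convergents and linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a real algebraic number of degree $d\ge 2$ and let $(u_n)_{n\ge1}$
be a non-degenerate integer linear recurrence whose roots are not all roots of
unity. Bugeaud and Nguyen proved that, for $\eps>0$ and $n$ large, $u_n\xi$ is
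at distance at least $|u_n|^{-1/(d-1)-\eps}$ from the integers. In particular,
if $d\ge3$, only finitely many $u_n$ are denominators of convergents to $\xi$.
We give a short proof of their theorem, in its most general form, directly from
the Subspace Theorem. We also show that the exponent $1/(d-1)$ is optimal for
every $\xi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real algebraic number of degree $d\ge2$, with convergents
$p_k/q_k$, $k\ge1$. Let $(u_n)_{n\ge1}$ be a non-zero linear recurrence sequence
of integers, written as
\[
u_n=P_1(n)\alpha_1^n+\cdots+P_r(n)\alpha_r^n .
\]
Here the roots $\alpha_i$ are distinct non-zero algebraic numbers and the $P_i$
are non-zero polynomials with algebraic coefficients. The sequence is
non-degenerate when no quotient of two distinct roots is a root of unity. We are
concerned with the question of how often $u_n$ can be one of the $q_k$.

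Lenstra and Shallit \cite{LS93} showed that the whole sequence $(q_k)_{k\ge1}$
satisfies a linear recurrence only when $d=2$. For recurrences whose roots are
rational integers greater than $1$, the question is treated by a result of
Corvaja and Zannier \cite[Theorem~4.16]{CZ18}. Bugeaud and Nguyen
\cite[Theorem~1.1]{BN23} obtained the following general answer.

\begin{theorem}[Bugeaud and Nguyen]\label{th:conv}
Let $\xi$ be a real algebraic number of degree $d\ge3$. Let $(u_n)_{n\ge1}$ be a
non-degenerate integer linear recurrence whose roots are not all roots of unity.
Then the equation $u_n=q_k$ has only finitely many solutions $(n,k)$.
\end{theorem}

They deduce it from a stronger statement \cite[Theorem~1.2]{BN23}, in which
$\Vert x\Vert$ stands for the distance between $x$ and the set of rational
integers.

\begin{theorem}[Bugeaud and Nguyen]\label{th:approx}
Let $\xi$ be an algebraic number of degree $d\ge2$, let $(u_n)_{n\ge1}$ be as in
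Theorem~\ref{th:conv}, and let $\eps>0$. Then, for all sufficiently large $n$,
\begin{equation}\label{eq:main}
u_n\ne0\quad\text{and}\quad \Vert u_n\xi\Vert\ge |u_n|^{-1/(d-1)-\eps}.
\end{equation}
\end{theorem}

Among non-degenerate integer recurrences, the assumption on the roots excludes
exactly the sequences $(\pm1)^nP(n)$ with $P$ a polynomial. The statements in
\cite{BN23} exclude ``polynomial sequences'', and this must be read as covering
both signs. Indeed, the proof given there uses a root which is not a root of
unity, and the sequence $(-1)^{n+1}n$ contains each of the infinitely many odd
$q_k$.

The purpose of this note is to give a simpler proof of these theorems, and of
their extension \cite[Theorem~3.6]{BN23} to power sums with arbitrary
coefficients of small height (Theorem~\ref{th:general} below).

The only earlier proof known to us is that of \cite{BN23}. It rests on the main
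theorem of Kulkarni, Mavraki, and Nguyen \cite{KMN19}, which describes the Galois
action on the terms of a power sum that is very close to an integer. That theorem
builds on work of Corvaja and Zannier \cite{CZ04} and requires several
applications of the Subspace Theorem; see \cite{NKR25} for a later variant. To
use it, Bugeaud and Nguyen first extend it to roots of modulus less than $1$.
They then pass to arithmetic progressions, prove that the Galois group permutes
the terms of $u_n$, and truncate the sum according to the size of the roots.

We need neither that theorem nor these reductions. If \eqref{eq:main} fails
infinitely often, then the integer nearest to $u_n\xi$ is infinitely often equal
to $\sum c_iP_i(n)\alpha_i^n$, for some constants $c_i$. Our observation is that
there is no need to identify these constants, or to know how the Galois group
acts on them. Whatever $c_1$ may be, at most a fraction $1/d$ of the
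automorphisms $\sigma$ send it to $\xi$. For all the others $\sigma(\alpha_1)$
has to be small, and the norm of $\alpha_1$ gives a contradiction. The Subspace
Theorem enters through one lemma, and the only other result we use is Kronecker's
theorem on roots of unity.

The ingredients have the following origins. The linear forms in
Lemma~\ref{lem:span}, and their use to express the nearest integer as a power
sum, come from \cite[Lemma~3]{CZ04} and \cite[Proposition~3.4]{KMN19}.
Lemma~\ref{lem:growth} is a version of the growth estimate of Evertse \cite{Ev84}
and of van der Poorten and Schlickewei \cite{PS91} (see also
\cite[Section~2]{KMN19}); we derive it from Lemma~\ref{lem:span}. The concluding
norm inequality is that of \cite{BN23}.

An example in \cite{BN23} shows that the exponent $1/(d-1)$ is optimal for
$d=3$, and the case $d\ge4$ is left open there. A classical construction with
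traces settles it.

\begin{theorem}\label{th:sharp}
Let $\xi$ be a real algebraic number of degree $d\ge2$ and let
$0<\lambda<1/(d-1)$. There is a non-degenerate integer linear recurrence
$(u_n)_{n\ge1}$, with a root of modulus greater than $1$, such that
$\Vert u_n\xi\Vert<|u_n|^{-\lambda}$ for all sufficiently large $n$.
\end{theorem}

Section~\ref{sec:2} contains the proofs of Theorems~\ref{th:conv}
and~\ref{th:approx}. Section~\ref{sec:3}, which is independent of it, contains
that of Theorem~\ref{th:sharp}.

\section{Proof of Theorem~\ref{th:conv} and Theorem~\ref{th:approx}}\label{sec:2}

If $d\ge3$ and $u_n=q_k$, then $\Vert u_n\xi\Vert<u_n^{-1}$, so that
\eqref{eq:main} fails for $\eps=1/2$. Thus Theorem~\ref{th:approx} implies
Theorem~\ref{th:conv}. Write $h$ for the absolute logarithmic height. For large
$n$ we have $P_i(n)\ne0$ and $h(P_i(n))=O(\log n)$. Hence
Theorem~\ref{th:approx} is in turn contained in the next statement, which for
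$d\ge3$ is \cite[Theorem~3.6]{BN23}.

\begin{theorem}\label{th:general}
Let $K\subset\C$ be a number field. Let $\alpha_1,\ldots,\alpha_r\in K^*$ be such
that neither $\alpha_1$ nor any $\alpha_i/\alpha_j$ with $i\ne j$ is a root of
unity. Let $(u_n)_{n\ge1}$ be a sequence of rational integers such that, for
large $n$,
\[
u_n=b_1(n)\alpha_1^n+\cdots+b_r(n)\alpha_r^n,\qquad
b_i(n)\in K^*,\quad h(b_i(n))=o(n).
\]
Let $\xi$ be an algebraic number of degree $d\ge2$ and let $\eps>0$. Then
\eqref{eq:main} holds for all sufficiently large $n$.
\end{theorem}

Enlarging $K$, we assume that it contains $\xi$ and is Galois over $\Q$, with
group $G$ of order $D$. For a place $v$ of $K$ above $p\le\infty$, put
$|x|_v=|\Norm_{K_v/\Q_p}(x)|_p^{1/D}$, so that the product formula holds. For a
non-zero vector $\bfx$ over $K$, put $|\bfx|_v=\max_j|x_j|_v$ and
$H(\bfx)=\prod_v|\bfx|_v$. Kronecker's theorem says that an element $x$ of $K^*$
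with $|x|_v\le1$ for all $v$ is a root of unity.

Fix a finite set $S$ of places, containing the archimedean ones, such that
$|\alpha_i|_v=1$ for all $i$ and all $v\notin S$. We quote the Subspace Theorem
from \cite[Theorem~7.2.2]{BG06}, with both sides of the inequality multiplied by
$H(\bfx)^m$.

\begin{theorem}[Subspace Theorem]\label{th:subspace}
Let $m\ge2$ and $\eta>0$. For each $v\in S$, let $L_{v,1},\ldots,L_{v,m}$ be
linearly independent linear forms in $m$ variables over $K$. Then the non-zero
$\bfx\in K^m$ with
\begin{equation}\label{eq:subspace}
\prod_{v\in S}\prod_{j=1}^m|L_{v,j}(\bfx)|_v\cdot\prod_{v\notin S}|\bfx|_v^m
<H(\bfx)^{-\eta}
\end{equation}
lie in finitely many proper subspaces of $K^m$.
\end{theorem}

From now on $n$ is large. Set $y_i(n)=b_i(n)\alpha_i^n$. Since
$\sum_v\bigl|\log|b|_v\bigr|=2h(b)$ for $b\in K^*$, we have
\begin{equation}\label{eq:unit}
|y_i(n)|_v=|\alpha_i|_v^n\,e^{o(n)}\quad(v\in S),\qquad
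\prod_{v\in S}|y_i(n)|_v=e^{o(n)}.
\end{equation}
For the same reason, each of the sequences $z=y_i$ satisfies
\begin{equation}\label{eq:integral}
h(z(n))=O(n),\qquad \prod_{v\notin S}\max\{1,|z(n)|_v\}=e^{o(n)}.
\end{equation}
So does any sequence of rational integers of at most exponential growth. For
$I\subset\{1,\ldots,r\}$, let $V_I$ be the $K$-vector space spanned by the
sequences $y_i$ with $i\in I$.

\begin{lemma}\label{lem:span}
Let $z$ be a sequence in $K$ satisfying \eqref{eq:integral}, let $\delta>0$, and
let $\ell_v\in V_I$ for each $v\in S$. Suppose that
\[
\prod_{v\in S}|z(n)-\ell_v(n)|_v\le e^{-\delta n}
\]
for all $n$ in an infinite set $T$. Then there is $\ell\in V_I$ such that
$z(n)=\ell(n)$ for infinitely many $n\in T$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $I$ is empty, then every $\ell_v$ is zero, and
\eqref{eq:integral} and the product formula give $z(n)=0$ for all large $n\in T$.

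Otherwise, consider the points $\bfx_n=(z(n),(y_i(n))_{i\in I})$. At $v\in S$,
take the $|I|+1$ independent linear forms whose values at $\bfx_n$ are
$z(n)-\ell_v(n)$ and $y_i(n)$, $i\in I$. By \eqref{eq:unit} and
\eqref{eq:integral}, the left side of \eqref{eq:subspace} is at most
$e^{-\delta n+o(n)}$ for $n\in T$, and $H(\bfx_n)\le e^{Cn}$ for some $C>0$.
Theorem~\ref{th:subspace} with $\eta=\delta/(2C)$ gives a non-trivial relation
\[
a_0z(n)+\sum_{i\in I}a_iy_i(n)=0
\]
over $K$, valid on an infinite set $T'\subset T$. If $a_0\ne0$, we are done. If
$a_0=0$, then some $y_j$ with $j\in I$ agrees on $T'$ with an element of
$V_{I\setminus\{j\}}$. So does every $\ell_v$, and the induction hypothesis
applies to $I\setminus\{j\}$ and $T'$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $f=c_1y_1+\cdots+c_ry_r$ with $c_1,\ldots,c_r\in K$. If $c_j\ne0$ and
$w\in S$, then
\[
\liminf_{n\to\infty}|f(n)|_w^{1/n}\ge|\alpha_j|_w .
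\]
\end{lemma}

\begin{proof}
We use induction on the number of non-zero $c_i$. We may take $c_j=1$. Put
$I=\{i\ne j: c_i\ne0\}$. If $I$ is empty, the claim follows from
\eqref{eq:unit}. Otherwise, suppose that it fails. Then, for some $\delta>0$, we
have $|f(n)|_w\le e^{-2\delta n}|y_j(n)|_w$ for infinitely many $n$. Put
$\ell_w=y_j-f\in V_I$, and $\ell_v=0$ for $v\ne w$. By \eqref{eq:unit},
\[
\prod_{v\in S}|y_j(n)-\ell_v(n)|_v
=\frac{|f(n)|_w}{|y_j(n)|_w}\prod_{v\in S}|y_j(n)|_v\le e^{-\delta n}
\]
for infinitely many $n$. By Lemma~\ref{lem:span}, $y_j$ agrees infinitely often
with some $\ell=\sum_{i\in I}a_iy_i$. As $y_j(n)\ne0$, there is $i\in I$ with
$a_i\ne0$. The induction hypothesis, applied to $\ell$, gives
\[
|\alpha_i|_v\le\liminf_{n\to\infty}|\ell(n)|_v^{1/n}\le|\alpha_j|_v
\quad\text{for every $v\in S$.}
\]
Hence $|\alpha_i/\alpha_j|_v\le1$ at every place of $K$, and $\alpha_i/\alpha_j$
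is a root of unity, contrary to our assumption.
\end{proof}

For $\sigma\in G$, the map $x\mapsto|\sigma(x)|$ is a positive power of
$|\cdot|_w$ for some archimedean place $w$. Lemma~\ref{lem:growth} therefore
holds with this map in place of $|\cdot|_w$.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Apply Lemma~\ref{lem:growth} to $u=y_1+\cdots+y_r$, whose values are the rational
integers $u_n$. At the finite places of $S$ it gives $|\alpha_1|_v\le1$, so
$\alpha_1$ is an algebraic integer. At the archimedean places it gives
\begin{equation}\label{eq:M}
\liminf_{n\to\infty}|u_n|^{1/n}\ge M:=\max_{\sigma\in G}|\sigma(\alpha_1)|,
\end{equation}
and $M>1$ by Kronecker's theorem. In particular, $u_n\ne0$ for large $n$.

Put $\lambda=1/(d-1)+\eps$ and let $t_n$ be an integer nearest to $\xi u_n$. The
sequence $(t_n)$ grows at most exponentially, so it satisfies
\eqref{eq:integral}. Suppose that
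\begin{equation}\label{eq:close}
|t_n-\xi u_n|<|u_n|^{-\lambda}
\end{equation}
for all $n$ in an infinite set $T$. For each archimedean $v$, write
$|x|_v=|\sigma_v(x)|^{e_v}$ with $\sigma_v\in G$ and $e_v=[K_v:\R]/D$, and put
$\ell_v=\sigma_v^{-1}(\xi)\,u$. For finite $v\in S$, put $\ell_v=0$. Since $t_n$
and $u_n$ are rational integers and the $e_v$ add up to $1$, we have
\[
\prod_{v\in S}|t_n-\ell_v(n)|_v\le|t_n-\xi u_n|\le M^{-\lambda n/2}
\]
for all large $n\in T$. By Lemma~\ref{lem:span}, there are $c_1,\ldots,c_r\in K$
and an infinite set $T'\subset T$ such that
\[
t_n=c_1y_1(n)+\cdots+c_ry_r(n)\quad\text{for $n\in T'$.}
\]

Let $\sigma\in G$ satisfy $\sigma(c_1)\ne\xi$. Then the coefficient of $y_1$ in
\[
f_\sigma=\sum_{i=1}^r\bigl(c_i-\sigma^{-1}(\xi)\bigr)y_i
\]
is non-zero, and $\sigma(f_\sigma(n))=t_n-\xi u_n$ for $n\in T'$. From
Lemma~\ref{lem:growth}, \eqref{eq:M} and \eqref{eq:close} we get
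\[
|\sigma(\alpha_1)|\le\liminf_{n\to\infty}|\sigma(f_\sigma(n))|^{1/n}
\le M^{-\lambda}.
\]
The set of $\sigma$ with $\sigma(c_1)=\xi$ is empty or a coset of
$\Gal(K/\Q(\xi))$. It thus has at most $D/d$ elements, and for these we use
$|\sigma(\alpha_1)|\le M$. As $\alpha_1$ is a non-zero algebraic integer,
\[
1\le\prod_{\sigma\in G}|\sigma(\alpha_1)|
\le M^{D/d}\,M^{-\lambda(D-D/d)}=M^{-\eps D(d-1)/d}<1,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:3}

We approximate $\xi$ by quotients of traces of algebraic integers that have a
single large conjugate. This device was used by Peck \cite{Pe61}; see also
\cite[Section~2]{BM26}.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_d$ be the embeddings of
$F=\Q(\xi)$ in $\C$. By Minkowski's convex body theorem, there is $C>0$,
depending only on $F$, such that for every $\rho\in(0,1)$ some non-zero algebraic
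integer $\alpha\in F$ satisfies
\[
|\alpha|\le C\rho^{-(d-1)},\qquad |\sigma_i(\alpha)|\le\rho\quad(2\le i\le d).
\]
Taking the norm shows that $|\alpha|>1$. We fix $\rho$ so small that
\[
\rho|\alpha|^\lambda\le C^\lambda\rho^{1-\lambda(d-1)}<1 .
\]
For $m\ge1$, the number $\alpha^m$ occurs only once among
$\sigma_1(\alpha^m),\ldots,\sigma_d(\alpha^m)$. It therefore generates $F$, and
these $d$ numbers are distinct. Thus no quotient
$\sigma_i(\alpha)/\sigma_j(\alpha)$ with $i\ne j$ is a root of unity.

Let $a$ be a positive integer such that $a\xi$ is an algebraic integer, and
define the rational integers
\[
u_n=\Tr_{F/\Q}(a\alpha^n),\qquad t_n=\Tr_{F/\Q}(a\xi\alpha^n).
\]
Then $(u_n)_{n\ge1}$ is a non-degenerate linear recurrence with roots
$\sigma_i(\alpha)$, we have $|u_n|\sim a|\alpha|^n$, and
\[
\xi u_n-t_n=a\sum_{i=2}^d\bigl(\xi-\sigma_i(\xi)\bigr)\sigma_i(\alpha)^n
=O(\rho^n).
\]
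Hence $|u_n|^\lambda\Vert u_n\xi\Vert=O\bigl((\rho|\alpha|^\lambda)^n\bigr)$,
which tends to $0$.
\end{proof}

\end{document}
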